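\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\frac}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{frontmatter}

\title{The exact supremum and extremal functions for Adams type inequalities in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the extremal problem for the Adams type inequalities of Ruf-Sani, Yang and Lam-Lu in $\R^4$, for all admissible exponents and weights. Without a singular weight, the supremum is computed exactly and is never attained; in the Ruf-Sani inequality it equals $32\pi^2$. This follows from a scale invariant inequality with optimal constant, which holds in every dimension $n\geq4$. With a singular weight, the supremum is always attained, including at the critical exponent. We prove this for Bessel potentials of every order in every dimension.
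\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

On a bounded planar domain, the Trudinger-Moser inequality \cite{Moser,Trudinger} bounds $\int e^{4\pi u^2}dx$ on the unit ball of $W_0^{1,2}$. Carleson-Chang \cite{CC} showed that on a disc the supremum is attained. Ruf \cite{Ruf} obtained the inequality and an extremal function in the whole plane. Ishiwata \cite{Ish} found that for small exponents there is no extremal function in the plane, because maximizing sequences spread out and vanish.

Adams \cite{Adams} extended the inequality to derivatives of higher order. In dimension four the critical exponent is $32\pi^2$. For $\tau\geq0$, $\sigma>0$ and $0\leq\beta<4$, put
\be\label{S}
S(\alpha,\beta)=\sup_{u\in W^{2,2}(\R^4),\ \int_{\R^4}(|\Delta u|^2+\tau|\nabla u|^2+\sigma u^2)dx\leq1}\ \int_{\R^4}\f{e^{\alpha u^2}-1}{|x|^\beta}dx.
\ee
Ruf-Sani \cite{RS} treated the case $\beta=0$, $\tau=2$, $\sigma=1$. Yang \cite{Yang} allowed all $\tau,\sigma>0$ and all $\beta$, but left the critical exponent open when $\beta>0$. That case was settled by Lam-Lu \cite{LL1}. Together these results read as follows.\\

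\noindent{\bf Theorem A} (Ruf-Sani, Yang, Lam-Lu). {\it Let $\tau,\sigma>0$ and $0\leq\beta<4$. Then $S(\alpha,\beta)<\infty$ if and only if $\alpha\leq32\pi^2(1-\beta/4)$.}\\

\noindent The case $\tau=0$ and Bessel potentials of arbitrary order are considered in \cite{LL2}. For the exact growth condition see \cite{MS}.

Theorem A gives neither the value of the supremum nor an extremal function. On bounded domains, extremals were found by Lu-Yang \cite{LY} in dimension four and by DelaTorre-Mancini \cite{DM} for $W_0^{m,2}$ in dimension $2m$. Recently Wang-Zhu \cite{WZ} found them for the singular inequality on bounded domains of $\R^4$. In the whole space, singular extremals were obtained by Li-Yang \cite{LiY} for first derivatives, and by Chen-Lu-Zhang \cite{CLZhang} for subcritical Adams inequalities.

The closest work for $\beta=0$ is that of Chen-Lu-Zhu \cite{CLZ}; see \cite{CLZ2} for other even dimensions. They take $\tau=0$, $\sigma=1$ and the integrand $e^{32\pi^2u^2}-1-au^2$. They prove that there is a threshold, whose value is not determined, with attainment for larger $a<32\pi^2$ and nonattainment for smaller $a$. Their criteria do not decide the original problem $a=0$.

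Our main result covers the whole range of Theorem A.\\

\noindent{\bf Theorem 1.1.} {\it Let $\tau\geq0$, $\sigma>0$, $0\leq\beta<4$ and $0<\alpha\leq32\pi^2(1-\beta/4)$.

\noindent $(i)$ If $\beta=0$, then $S(\alpha,0)=\alpha/\sigma$, and the supremum is not attained.

\noindent $(ii)$ If $\beta>0$, then $S(\alpha,\beta)$ is attained.}\\

In particular the Ruf-Sani supremum is exactly $32\pi^2$. In contrast with the planar case, it has no extremal function. We shall derive $(i)$ from the next theorem. Let $\omega_{n-1}$ be the area of the unit sphere of $\R^n$, and let $\alpha_n=n(2\pi)^n/\omega_{n-1}$ be the Adams exponent of $H^{n/2}(\R^n)$. Thus $\alpha_4=32\pi^2$. All functions are real valued.\\

\noindent{\bf Theorem 1.2.} {\it Let $n\geq4$. If $u\in H^{n/2}(\R^n)\setminus\{0\}$ and $\|(-\Delta)^{n/4}u\|_2<1$, then
\be\label{main}
\int_{\R^n}\left(e^{\alpha_nu^2}-1\right)dx<\f{\alpha_n\|u\|_2^2}{1-\|(-\Delta)^{n/4}u\|_2^2}.
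\ee
The factor $\alpha_n$ in the numerator cannot be decreased.}\\

Inequalities of this form with an unspecified constant are equivalent to the critical inequality by scaling \cite{LLZ}. The new point is the optimal constant. For $n=2$, (\ref{main}) is false, since the planar supremum exceeds $4\pi$ \cite{Ish,Ruf}. We have not been able to decide the case $n=3$.

Part $(ii)$ does not depend on the dimension or on the Hilbert structure. Let $n\geq2$, $0<\gamma<n$, $p=n/\gamma$ and $q=p/(p-1)$. Put
$$\Phi(s)=\sum_{j\geq j_0}\f{s^j}{j!},\qquad j_0=\min\{j\in\mathbb{N}:j\geq p-1\}.$$
We consider even kernels $K\in C^1(\R^n\setminus\{0\})$ such that, for some $A,C,\delta>0$,\\

\noindent $(K_1)$ $\big|K(x)-A|x|^{\gamma-n}\big|\leq C|x|^{\gamma-n+\delta}$ and $|\nabla K(x)|\leq C|x|^{\gamma-n-1}$ for $0<|x|\leq1$;\\[1ex]
\noindent $(K_2)$ $|K(x)|+|\nabla K(x)|\leq C|x|^{-n-1}$ for $|x|\geq1$.\\

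\noindent{\bf Theorem 1.3.} {\it Assume $(K_1)$ and $(K_2)$. If $0<\beta<n$ and $0<\alpha\leq(n-\beta)/(\omega_{n-1}A^q)$, then
$$\sup_{\|f\|_p\leq1}\int_{\R^n}\f{\Phi(\alpha|K*f|^q)}{|x|^\beta}dx$$
is finite and attained.}\\

The kernel of $(\tau-\Delta)^{-\gamma/2}$, $\tau>0$, satisfies $(K_1)$ and $(K_2)$ with
$A=\Gamma(\f{n-\gamma}2)/(2^\gamma\pi^{n/2}\Gamma(\f\gamma2))$. Hence the critical singular Adams inequality under the constraint $\|(\tau-\Delta)^{\gamma/2}u\|_{n/\gamma}\leq1$ has extremals for all $0<\gamma<n$ and $0<\beta<n$. We know of no earlier existence result for a critical Adams inequality of higher order with $p\neq2$.

One statement in the literature conflicts with Theorem 1.1 $(i)$. Theorem 1.4 of the preprint \cite{MOR} asserts attainment for a family of perturbed problems whose parameter range includes the unperturbed one. For its existence results, that paper derives the lower bound $1/(8\pi^2)$ for $\sup\|u\|_4^4/(\|\Delta u\|_2^2\|u\|_2^2)$ in $\R^4$. This bound cannot hold, because the supremum is at most $32/(729\pi^2)$; see \cite{CLZ} or Lemma 2.4 below.

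Both proofs estimate $u$ at two levels simultaneously in order to bound the diameter of certain level sets. This idea comes from the one dimensional lemma of Adams \cite{Adams}. For Theorem 1.2 we carry it out with explicit constants, all of which can be checked on a pocket calculator. For Theorem 1.3 we follow the scheme of \cite{CC}, but replace blow-up analysis by an entropy duality, so that the concentration level is never computed. Duality of this kind is familiar from the Onofri inequality \cite{Beckner2,CL}, and Li-Sun \cite{LiSun} recently applied it to Moser's inequality.

Section 2 contains the proof of Theorem 1.2. In Section 3 we prove Theorem 1.3 and then deduce Theorem 1.1.

\section{The sharp Adams type inequality in the whole space}

The optimality statement in Theorem 1.2 follows on replacing $u$ by $\varepsilon u$ and letting $\varepsilon\ra0$. It remains to prove (\ref{main}).

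\subsection{Reduction to radial functions in dimension four}

For an integer $m\geq2$ and a function $f$ on a Euclidean space, write
$$\Lambda_m(f)=\int f(\xi_1)\cdots f(\xi_{m-1})f(-\xi_1-\cdots-\xi_{m-1})\,d\xi_1\cdots d\xi_{m-1}.$$
The inequality of Brascamp-Lieb-Luttinger \cite{BLL} says that, for $f\geq0$, Schwarz symmetrization does not decrease $\Lambda_m(f)$. We need a version which also lowers the dimension. A related comparison with $\R$ is due to Satomi \cite{Sat}.\\

\noindent{\bf Lemma 2.1.} {\it Let $1\leq d\leq n$ and $0\leq f\in L^2(\R^n)$. Let $f^\#$ be the radially nonincreasing function on $\R^d$ with the same distribution function as $f$. Then $\Lambda_m(f)\leq\Lambda_m(f^\#)$.}\\

\noindent{\it Proof.} By \cite{BLL} and induction, we may assume that $d=n-1$ and that $f$ is radially nonincreasing. Such an $f$ is almost everywhere an increasing limit of step functions, each built from finitely many half-open dyadic cubes. So it suffices to treat a step function $f$ of this kind, supported in a ball $B_R$. Fix $L>mR$. For small dyadic $h>0$, define
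$$F_h(\xi)=\sum_{j\in\mathbb{Z}}f\left(h^{-1/d}\xi-jLe_1,\,hj\right),\qquad\xi\in\R^d.$$
The summands have disjoint supports, and $F_h$ has the same distribution function as $f$. By the choice of $L$, only indices with sum zero contribute to $\Lambda_m(F_h)$. Hence
$$\Lambda_m(F_h)=h^{m-1}\sum_{j_1+\cdots+j_m=0}\big(f(\cdot,hj_1)*\cdots*f(\cdot,hj_m)\big)(0).$$
These are Riemann sums, and they converge to $\Lambda_m(f)$ as $h\ra0$. By \cite{BLL} in $\R^d$, each of them is at most $\Lambda_m(f^\#)$. $\hfill\Box$\\

We apply the lemma in Fourier space, as in the rearrangement of Lenzmann-Sok \cite{LS}. Let $\widehat u(\xi)=\int ue^{-2\pi ix\cdot\xi}dx$. Define a radial function $U$ on $\R^4$ by $\widehat U=(\alpha_n/\alpha_4)^{1/2}|\widehat u|^\#$, with $d=4$. Since $\|u\|_{2k}^{2k}=\Lambda_{2k}(\widehat u)$, we have
$$\alpha_n^k\|u\|_{2k}^{2k}\leq\alpha_4^k\|U\|_{2k}^{2k}\qquad(k=1,2,\dots),$$
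with equality for $k=1$. In every dimension $n$, the symbol $(2\pi|\xi|)^n$ equals $\alpha_n$ times the volume of $B_{|\xi|}$. Therefore $\|\Delta U\|_2\leq\|(-\Delta)^{n/4}u\|_2$. It follows that we need only prove (\ref{main}) for radial $U$ on $\R^4$.

Put $d\nu=dx/(32\pi^2)$ and $v=\sqrt{32\pi^2}\,U$, and let
$$\theta=\int|\Delta v|^2d\nu,\qquad N=\int v^2d\nu,\qquad\|v\|^2=\theta+N.$$
A dilation fixes $\theta$ and multiplies both sides of (\ref{main}) by the same factor. So we may assume $\|v\|=1$, and then (\ref{main}) becomes
\be\label{goal}
I:=\int\left(e^{v^2}-1-v^2\right)d\nu<\theta.
\ee
We use two radial variables $t$ and $\eta$, defined by
$$e^{-t}=\nu(B_{|x|})=|x|^4/64,\qquad\eta=\pi e^{-t/2}=\pi|x|^2/8.$$
On radial functions, $d\nu=e^{-t}dt$.

\subsection{The Green function}

Let $G$ be the tempered solution of $(\Delta^2+1)G=32\pi^2\delta_0$. By the Cauchy-Schwarz inequality, every positive measure $\mu$ for which the right side is finite satisfies
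\be\label{CS}
\left(\int|v|\,d\mu\right)^2\leq\|v\|^2\iint|G(x-y)|\,d\mu(x)\,d\mu(y).
\ee
Let $\gamma_E$ be Euler's constant, and put $c_0=\f14e^{2-4\gamma_E}=0.18357\ldots$. Then $\log(c_0\pi^2)=0.59430\ldots$.\\

\noindent{\bf Lemma 2.2.} {\it We have $|G|\leq e^{t/2}$ and $|G|\leq\overline G$, where
$$\overline G=t+\log c_0+\eta=\log(c_0\pi^2)-2\log\eta+\eta.$$}

\noindent{\it Proof.} Let $a=|x|^2/4=2e^{-t/2}$. From $(1+z^2)^{-1}=\int_0^\infty e^{-zs}\sin s\,ds$ and the formula for the heat kernel,
$$G=2\int_0^\infty s^{-2}e^{-a/s}\sin s\,ds.$$
Hence $|G|\leq2/a=e^{t/2}$ and $G\geq-2\int_\pi^\infty s^{-2}ds=-2/\pi$. Moreover
$$\f{d}{da}(G+2\log a)=2\int_0^\infty\f{s-\sin s}{s^3}e^{-a/s}ds\leq\f\pi2.$$
As $a\ra0$ we have $G+2\log a\ra2-4\gamma_E$, because
$$\int_0^1\f{e^{-a/s}}{s}ds=-\log a-\gamma_E+o(1),\qquad\int_0^1\f{\sin s-s}{s^2}ds+\int_1^\infty\f{\sin s}{s^2}ds=1-\gamma_E.$$
Thus $G\leq-2\log a+2-4\gamma_E+\pi a/2=\overline G$. Finally $\overline G\geq\overline G|_{\eta=2}>1.2>2/\pi$. $\hfill\Box$\\

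\noindent{\bf Lemma 2.3.} {\it Let $v$ be radial with $\|v\|\leq1$. Let $t_1\leq t_2$, $\ell=t_2-t_1$ and $\eta_1=\pi e^{-t_1/2}$. Then
\be\label{two}
\left(\f{|v(t_1)|+|v(t_2)|}2\right)^2\leq\f{3t_1+t_2}4+\log c_0-\f12+\eta_1+\left(\eta_1-\f12\right)e^{-\ell/2}.
\ee}

\noindent{\it Proof.} Average over the spheres $|x|=r_1$ and $|y|=r_2$, where $r_2\leq r_1$. The mean of $|x-y|^2$ is $r_1^2+r_2^2$. Since $\Delta\log|x|=2|x|^{-2}$ is harmonic away from the origin, the mean of $\log|x-y|$ is $\log r_1+r_2^2/(4r_1^2)$. So the mean of $\overline G(x-y)$ is
$$t_1+\log c_0-e^{-\ell/2}+\eta_1(1+e^{-\ell/2}).$$
For a sphere paired with itself, the same formula applies with $\ell=0$. Now use (\ref{CS}) with the measure that spreads mass $1/2$ uniformly on each of the two spheres. $\hfill\Box$\\

For $\ell=0$, (\ref{two}) reads
\be\label{one}
v(t)^2\leq t+\log c_0-1+2\eta=\psi(\eta),\qquad\psi(\eta):=\log(c_0\pi^2)-1-2\log\eta+2\eta.
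\ee
Replacing $v(x)$ by $v(\rho x)$ with $\rho\geq1$ does not increase the norm. Hence $v(t)^2\leq\psi(\eta')$ for every $\eta'\leq\eta$. On $(0,1]$ the function $\psi$ is convex and decreasing, and $\psi(1)<1.6$. Its inverse $\zeta$ is also convex and decreasing, and
\be\label{zeta}
v(t)^2\geq s\geq1.6\quad\Longrightarrow\quad\eta\leq\zeta(s).
\ee

\subsection{The case $\theta\leq0.825$}

In this range we estimate the power series term by term. The argument for $k=2,3$ below is the one used in \cite{CLZ}.\\

\noindent{\bf Lemma 2.4.} {\it For $v\in W^{2,2}(\R^4)$ and every integer $k\geq2$ we have $\int v^{2k}d\nu\leq k!\,b_k\theta^{k-1}N$, where
$$b_2=\f{512}{729},\quad b_3=0.774,\quad b_4=0.956,\quad b_5=0.943,\quad b_6=0.962,\quad b_7=1,$$
and $b_k=0.3514\sqrt{k+0.85}$ for $k\geq8$.}\\

\noindent{\it Proof.} Suppose that $\int v^{2k}d\nu\leq A_k\|v\|^{2k}$ for all $v$. Optimizing over dilations gives
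\be\label{dil}
\int v^{2k}d\nu\leq A_k\f{k^k}{(k-1)^{k-1}}\theta^{k-1}N.
\ee

Let $r=2k/(2k-1)$. Beckner's Hausdorff-Young inequality \cite{Beckner1} in $\R^4$ states that $\|v\|_{2k}^{2k}\leq(2k)^{-2}r^{4k-2}\|\widehat v\|_r^{2k}$. Combine it with H\"older's inequality and the identity
$$\int_{\R^4}\left(1+|2\pi\xi|^4\right)^{-k/(k-1)}d\xi=\f{k-1}{32\pi^2}.$$
This gives $A_k=(k-1)^{k-1}(2k)^{-2}r^{4k-2}$, and hence the stated values of $b_2$ and $b_3$.

Now let $k\geq5$ and $M_k=\sup|G|^ke^{-t}$, so that $|G(x)|\leq(64M_k)^{1/k}|x|^{-4/k}$. Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} states that
$$\iint\f{f(x)f(y)}{|x-y|^{4/k}}dxdy\leq\f{\pi^{2/k}6^{1-1/k}}{(3-2/k)(2-2/k)}\|f\|_r^2.$$
By (\ref{CS}) and duality, we may therefore take
\be\label{Ak}
A_k=\f{M_k}3\left(1-\f1k\right)^{-k}\left(1-\f2{3k}\right)^{-k}.
\ee

We estimate $M_k$ by Lemma 2.2. For $\eta\geq2$ we have $|G|^ke^{-t}\leq(\pi/2)^{k-2}$. For $\eta\leq2$ we have
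$$|G|^ke^{-t}\leq\phi(\eta):=\pi^{-2}\eta^2\overline G^k=c_0\overline G^ke^{-\overline G}e^\eta,$$
and $\phi(2)<(\pi/2)^{k-2}$. The derivative $\phi'$ has the sign of the convex function
$$\log(c_0\pi^2)-2\log\eta+(1+k/2)\eta-k.$$
This function is positive near $0$. It is negative at $\eta=d_k$, where
$$d_5=0.142,\qquad d_6=0.079,\qquad d_7=0.046,\qquad d_k=0.22/k\quad(k\geq8).$$
So the only interior local maximum of $\phi$ lies in $(0,d_k)$, and its value is at most $c_0k^ke^{-k}e^{d_k}$. This number exceeds $(\pi/2)^{k-2}$, and therefore bounds $M_k$. By (\ref{dil}) and (\ref{Ak}), the inequality of the lemma holds with $b_k$ replaced by
$$b_k'=\f{c_0e^{d_k}}3\,\f{k^{k+1}e^{-k}}{k!}\left(1-\f1k\right)^{1-2k}\left(1-\f2{3k}\right)^{-k}.$$
Direct evaluation gives $b_5'<0.943$, $b_6'<0.962$ and $b_7'<1$.

For $k\geq8$, use $k!\geq\sqrt{2\pi k}\,(k/e)^ke^{1/(12k+1)}$ and $c_0e^{8/3}/(3\sqrt{2\pi})<0.3514$. We get $b_k'\leq0.3514\sqrt k\,e^{E_k}$, where
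$$E_k=\f{0.22}k+\left[(1-2k)\log\left(1-\f1k\right)-2\right]+\left[-k\log\left(1-\f2{3k}\right)-\f23\right]-\f1{12k+1}.$$
Both brackets are power series in $1/k$ with nonnegative coefficients and no constant term. Thus $kE_k$ is decreasing, and $kE_k\leq8E_8<0.4$. Since $ke^{0.8/k}\leq k+0.85$ for $k\geq8$, we obtain $b_k'\leq b_k$.

The case $k=4$ follows from $\int v^8d\nu\leq(\int v^6d\nu\int v^{10}d\nu)^{1/2}$. $\hfill\Box$\\

Since $N=1-\theta$, Lemma 2.4 implies (\ref{goal}) whenever
\be\label{sum}
\sum_{k=2}^6(1-b_k)\theta^{k-2}>\sum_{k\geq8}(b_k-1)\theta^{k-2}.
\ee
All terms here are positive. After division by $\theta^5$, the left side decreases in $\theta$ and the right side increases. So it suffices to check $\theta=0.825$. There the left side exceeds $0.56$. By concavity of the square root, the right side is at most
$$\f{\theta^6}{1-\theta}\left(0.3514\sqrt{8.85+\f\theta{1-\theta}}-1\right)<0.54.$$
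This proves (\ref{goal}) for $\theta\leq0.825$.

\subsection{The case $\theta\geq0.825$}

Put $\Psi(s)=e^s-1-s-s^2$. Since $\Psi(s)/s^2$ is increasing, $\Psi$ has exactly one positive zero $s_0$, and $\Psi$ is positive and increasing beyond it. We have $1.79<s_0<1.8$.\\

\noindent{\bf Lemma 2.5.} {\it If $v$ is radial and $\|v\|\leq1$, then $\int\Psi(v^2)_+\,d\nu<0.62$.}\\

\noindent{\it Proof.} For $s>s_0$, let $\epsilon(s)=s-\log\Psi(s)>0$. This function is convex, because for $s\geq1.79$
$$\Psi'^2-\Psi\Psi''=e^s(s^2-3s+1)+2s^2+2s-1\geq-e^2+8.9>0.$$
Let $\underline\epsilon$ and $\overline\zeta$ be the piecewise linear functions with the following vertices, extended as constants for $s\geq7.3$:
$$\begin{array}{c|cccc}
s&1.79&3&4.75&7.3\\\hline
\underline\epsilon&2.7&0.84&0.216&0\\
\overline\zeta&0.75&0.23&0.083&0.022
\end{array}$$
At $s=2.5$, $4$ and $6$, the pairs $(\epsilon,\epsilon')$ are
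$$(1.6110\ldots,-1.5416\ldots),\qquad(0.4855\ldots,-0.3571\ldots),\qquad(0.1127\ldots,-0.0832\ldots).$$
The three tangent lines lie above the three successive segments of $\underline\epsilon$. Also
$$\psi(0.625)<1.79,\qquad\psi(0.23)<3,\qquad\psi(0.083)<4.75,\qquad\psi(0.022)<7.3.$$
By convexity, therefore,
\be\label{poly}
\epsilon\geq\underline\epsilon,\qquad\max\{\zeta,\,2\zeta-1/2\}\leq\overline\zeta\qquad\text{on }(s_0,\infty).
\ee

For $\lambda\in\R$, put $y=c_0e^{-\lambda-1/2}$ and $D_\lambda=\{t:\Psi(v(t)^2)>ye^t\}$. The layer cake formula gives
\be\label{cake}
\int\Psi(v^2)_+\,d\nu=c_0e^{-1/2}\int_\R|D_\lambda|e^{-\lambda}d\lambda.
\ee
Suppose that $t_1\leq t_2$ belong to $D_\lambda$, and let $\ell=t_2-t_1$. Define $s>s_0$ by $\Psi(s)=ye^{t_1}$, and put $V=|v(t_2)|$. Then
\be\label{rel}
t_1=s-\epsilon(s)-\log y,\qquad t_2\leq V^2-\log y,\qquad v(t_1)^2\geq s,\qquad V^2\geq s.
\ee
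By (\ref{zeta}), $\eta_1\leq\zeta(s)$. From (\ref{one}), (\ref{poly}) and (\ref{rel}) we get
$$\lambda\geq\f12+\underline\epsilon(s)-2\overline\zeta(s)\geq0.456.$$
In particular $D_\lambda$ is empty for $\lambda<0.45$.

Next, (\ref{two}), (\ref{poly}) and (\ref{rel}) give
$$\f{(\sqrt s+V)^2}4\leq\f34(s-\epsilon(s))+\f{V^2}4+\lambda+\overline\zeta(s).$$
That is, $\sqrt s\,V\leq s+z$ with $z=2\lambda+2\overline\zeta(s)-\f32\epsilon(s)$, and so $z\geq0$. Since
$$\ell\leq V^2-s+\epsilon(s)\leq\epsilon(s)+2z+z^2/s,$$
we conclude that
$$\ell\leq4\lambda+4\overline\zeta(s)-2\underline\epsilon(s)+\f1s\left(2\lambda+2\overline\zeta(s)-\f32\underline\epsilon(s)\right)_+^2.$$
The right side is convex in $s$ between consecutive vertices, and nonincreasing for $s\geq7.3$. So it is largest at a vertex, and
$$|D_\lambda|\leq\operatorname{diam}D_\lambda\leq4\lambda+\max\{Q_1,Q_2,Q_3,Q_4\},$$
where
\begin{align*}
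Q_1&=0.088+\f{(2\lambda+0.044)^2}{7.3},&Q_2&=-0.1+\f{(2\lambda-0.158)^2}{4.75},\\
Q_3&=-0.76+\f{(2\lambda-0.8)^2}3,&Q_4&=-2.4+\f{(2\lambda-2.55)^2}{1.79}.
\end{align*}
For $\lambda\geq0.45$ these quadratics satisfy
\begin{align*}
(Q_1-Q_2)_+&\leq0.2\cdot\mathbf 1_{\{\lambda\leq1.11\}},\\
(Q_3-Q_2)_+&\leq0.5(\lambda-2.3)_+^2+1.33(\lambda-2.3)_+,\\
(Q_4-Q_3)_+&\leq0.91(\lambda-4.7)_+^2+3.9(\lambda-4.7)_+.
\end{align*}
The integrals of the three right sides against $e^{-\lambda}d\lambda$ over $[0.45,\infty)$ are less than $0.07$, $0.24$ and $0.06$. The corresponding integral of $4\lambda+Q_2$ is less than $5.19$. Since $c_0e^{-1/2}<0.1114$, the right side of (\ref{cake}) is less than $0.1114\times5.56<0.62$. $\hfill\Box$\\

\noindent{\it Proof of Theorem 1.2.} It only remains to prove (\ref{goal}) for $\theta\geq0.825$. By Lemmas 2.4 and 2.5,
$$I\leq\int v^4d\nu+\int\Psi(v^2)_+\,d\nu<1.405\,\theta(1-\theta)+0.62.$$
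The function $\theta-1.405\,\theta(1-\theta)$ increases on $[0.825,1]$ and exceeds $0.622$ at $\theta=0.825$. Hence $I<\theta$. $\hfill\Box$

\section{Extremal functions for singular Adams type inequalities}

We now turn to Theorem 1.3. We first show that a maximizing sequence either produces an extremal function or concentrates at a single level. In the second case we construct a function whose value exceeds the supremum.

Replacing $K$ by $\alpha^{1/q}K$, we assume that
$$\alpha=1,\qquad\vartheta:=\omega_{n-1}A^q/(n-\beta)\leq1.$$
We may also assume $\delta<\min\{1,n-\gamma,n-\beta\}$. Write $w=|x|^{-\beta}$, $w(E)=\int_Ew\,dx$ and $K_0=A|x|^{\gamma-n}$, and put
$$\mathcal B=\{K*f:\|f\|_p\leq1\},\qquad J(u)=\int_{\R^n}\Phi(|u|^q)w\,dx,\qquad S=\sup_{\mathcal B}J>0.$$
The letters $c$ and $C$ denote positive constants which do not depend on $u\in\mathcal B$, nor on the parameters $\lambda$, $j$ and $r$ below.

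\subsection{An estimate at two levels}

Let $g^*$ denote Schwarz symmetrization. For $\rho\geq0$, let $\rho^\circ$ be the radially nonincreasing function equimeasurable with $\rho$ with respect to $w\,dx$. If $E^*$ is the centered ball with $|E^*|=|E|$, then
$$w(E\cap\{\rho>s\})\leq\min\{w(E^*),w(\{\rho^\circ>s\})\}=w(E^*\cap\{\rho^\circ>s\}).$$
Hence the integral of $(\rho w)^*$ over any centered ball is at most that of $\rho^\circ w$. Together with the Riesz rearrangement inequality, this gives
\be\label{riesz}
\int g\,\big(h*(\rho w)\big)\,dx\leq\int g^*\big(h*(\rho^\circ w)\big)\,dx
\ee
for all $g\geq0$ and all radially nonincreasing $h\geq0$.

For $t\in\R$, define $u^\star(t)=\inf\{s\geq0:w(\{|u|>s\})\leq e^{-t}\}$. This function is nondecreasing, and $\int F(|u|)w\,dx=\int_\R F(u^\star(t))e^{-t}dt$ for Borel functions $F\geq0$ with $F(0)=0$.\\

\noindent{\bf Lemma 3.1.} {\it There is $C_0\geq1$ such that, for $u\in\mathcal B$ and $0\leq t_1\leq t_2$,
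\be\label{twolevel}
\left(\f{u^\star(t_1)+u^\star(t_2)}2\right)^q\leq\vartheta\left((1-2^{-q})t_1+2^{-q}t_2\right)+C_0.
\ee
The same holds for Lebesgue measure in place of $w\,dx$, with $\vartheta$ replaced by $\omega_{n-1}A^q/n$.}\\

\noindent{\it Proof.} Let $h=K_0+C|x|^{\gamma-n+\delta}$ on $B_1$ and $h=C|x|^{-n-1}$ elsewhere. For large $C$, this is a radially nonincreasing majorant of $|K|$. Choose sets $E_i$ with $w(E_i)=e^{-t_i}$ on which $|u|\geq u^\star(t_i)$. Let $B_{r_i}$ be the ball with $w(B_{r_i})=e^{-t_i}$, and put $\nu_i=e^{t_i}w\mathbf 1_{B_{r_i}}$. Averaging $|u|$ over $E_i$, and using (\ref{riesz}) and H\"older's inequality, we find
$$u^\star(t_1)+u^\star(t_2)\leq\|h*(\nu_1+\nu_2)\|_q.$$
With $\chi(x)=\min\{|x|^\delta,|x|^{-\delta}\}$, we have
\be\label{pt}
|x|^{n-\gamma}(h*\nu_i)(x)\leq A\mathbf 1_{\{r_i\leq|x|\leq1\}}+C\chi(x/r_i)+C\chi(x).
\ee
For $|x|\geq2r_i$, this follows from $(h*\nu_i)(x)\leq h(|x|-r_i)$. For $|x|\leq2r_i$, it follows by scaling from the bound $\int_{B_1}|z-y|^{\gamma-n}|y|^{-\beta}dy\leq C|z|^{\gamma-n+\delta}$, valid for $|z|\leq2$.

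Now average (\ref{pt}) over $i=1,2$, raise to the power $q$, and integrate against $dx/|x|^n$. The terms involving $\chi$ contribute $O(1)$. Since $(n-\beta)\log(1/r_i)=t_i+O(1)$, the remaining term gives (\ref{twolevel}). The argument applies equally when $\beta=0$. $\hfill\Box$\\

Put $g(t)=u^\star(t)^q-t$ and $M_0=C_0^{1/q}$. By (\ref{twolevel}), $g\leq C_0$ on $[0,\infty)$, and $u^\star(t)>M_0$ implies $t>0$. For $\lambda\geq1$, let
$$D_\lambda(u)=\{t:u^\star(t)>M_0,\ g(t)\geq-\lambda\}.$$

\noindent{\bf Lemma 3.2.} {\it Let $u\in\mathcal B$ and $\lambda\geq1$. If $0\leq t_1\leq t_2$ and $g(t_1),g(t_2)\geq-\lambda$, then $a=u^\star(t_1)$ and $b=u^\star(t_2)$ satisfy
\be\label{ab}
a\,(b^{q-1}-a^{q-1})\leq C\lambda.
\ee
Moreover,
\be\label{tight}
\operatorname{diam}D_\lambda(u)\leq C\lambda^p,\qquad\int_{\{u^\star>M_0\}\setminus D_\lambda(u)}e^{g}dt\leq Ce^{-\lambda/2}.
\ee}

\noindent{\it Proof.} Insert $t_1\leq a^q+\lambda$ and $t_2\leq b^q+\lambda$ into (\ref{twolevel}). This gives
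$$(a+b)^q-b^q-(2^q-1)a^q\leq C\lambda.$$
The left side vanishes at $b=a$, and its derivative in $b$ is at least $cab^{q-2}$ for $b\geq a$. This proves (\ref{ab}).

If $a\geq1$, then (\ref{ab}) yields $b^q\leq a^q(1+C\lambda a^{-q})^p\leq a^q+C\lambda^p$. Hence $t_2-t_1\leq b^q-a^q+\lambda+C_0\leq C\lambda^p$. The integral in (\ref{tight}) is then at most $C\sum_{i\geq0}e^{-\lambda-i}(\lambda+i+1)^p\leq Ce^{-\lambda/2}$. $\hfill\Box$\\

Since $j_0q\geq p$ and $\|u\|_p\leq\|K\|_1$, for every $M$ we have
\be\label{tail}
\int_{\{|u|\leq M\}\setminus B_R}\Phi(|u|^q)w\,dx\leq C_MR^{-\beta}.
\ee
Lemma 3.2 and (\ref{tail}) show that $S<\infty$, and also that
\be\label{loc}
\int_{B_1}e^{|u|^q}w\,dx\leq C\qquad\text{for all }u\in\mathcal B.
\ee

\subsection{The dual functional}

For a probability measure $\mu=\rho w\,dx$ with bounded $\rho$ and compact support, put
$$\Ent(\mu)=\int\log\rho\,d\mu,\qquad\mathcal E(\mu)=\int_{B_1}(K_0*\mu)^qdx,\qquad\mathcal L(\mu)=\mathcal E(\mu)+A_K-\Ent(\mu),$$
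where $A_K=\int(|K|^q-K_0^q\mathbf 1_{B_1})dx$. This last integral converges absolutely.\\

\noindent{\bf Lemma 3.3.} {\it Let $\mu$ be supported in $B_r$ with $r\leq1/4$. For both $H=K$ and $H=|K|$,
\be\label{exp}
\|H*\mu\|_q^q=\mathcal E(\mu)+A_K+O(r^{\delta/2}),
\ee
uniformly in $\mu$. The measure $\mu^\circ=\rho^\circ w\,dx$ satisfies $\mathcal L(\mu^\circ)\geq\mathcal L(\mu)$. If $\vartheta=1$, $0<\varepsilon\leq1$, and $\mu_\varepsilon$ is the image of $\mu$ under $x\mapsto\varepsilon x$, then $\mathcal L(\mu_\varepsilon)=\mathcal L(\mu)+O(r)$.}\\

\noindent{\it Proof.} For $|x|\geq\sqrt r\geq2r$, the gradient bounds give
\be\label{far}
\big||H*\mu|^q-|H|^q\big|+\big|(K_0*\mu)^q-K_0^q\big|\leq Cr|x|^{-n-1}.
\ee
The integral of the right side over that region is $O(\sqrt r)$. For $|x|\leq\sqrt r$, put $K_\delta=|x|^{\gamma-n+\delta}$. Then
$$\big||H*\mu|^q-(K_0*\mu)^q\big|\leq C(K_0*\mu)^{q-1}(K_\delta*\mu).$$
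Choose $s<p$ close to $p$, with conjugate exponent $s'$. By the H\"older and Minkowski inequalities, the integral of the right side over $B_{\sqrt r}$ is at most
$$C\|K_0\|_{L^{s(q-1)}(B_{2\sqrt r})}^{q-1}\|K_\delta\|_{L^{s'}(B_{2\sqrt r})}=Cr^{\delta/2}.$$
Also $\int_{B_{\sqrt r}}\big||K|^q-K_0^q\big|dx\leq Cr^{\delta/2}$. This proves (\ref{exp}).

Rearrangement preserves $\Ent$. By (\ref{riesz}), applied to functions $g$ supported in $B_1$, it does not decrease $\mathcal E$. Finally, if $\vartheta=1$, scaling and (\ref{far}) give
$$\mathcal E(\mu_\varepsilon)=\int_{B_{1/\varepsilon}}(K_0*\mu)^qdx=\mathcal E(\mu)+(n-\beta)\log\f1\varepsilon+O(r),$$
while $\Ent(\mu_\varepsilon)=\Ent(\mu)+(n-\beta)\log(1/\varepsilon)$. $\hfill\Box$

\subsection{Concentrating sequences}

The next lemma moves a concentrating sequence back to a prescribed scale, at a cost which is a power of that scale.\\

\noindent{\bf Lemma 3.4.} {\it Suppose that $S$ is not attained. Then for every large $\lambda$ there is a probability measure $\mu=\rho w\,dx$, with $\rho$ bounded and supported in the ball of radius $r=e^{-\lambda}$, such that
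\be\label{good}
\Ent(\mu)\leq C\lambda^p,\qquad\|K*\mu\|_q^q-\Ent(\mu)\geq\log S-Ce^{-c\lambda}.
\ee}

\noindent{\it Proof.} Let $u_j=K*f_j$ be a maximizing sequence with $f_j\rightharpoonup f$ in $L^p$. Convolution with $K\in L^1$ is compact from $L^p$ to $L^p_{\rm loc}$, so we may assume $u_j\ra K*f$ almost everywhere. If
$$\lim_{M\ra\infty}\limsup_{j\ra\infty}\int_{\{|u_j|>M\}}e^{|u_j|^q}w\,dx=0,$$
then (\ref{tail}) and dominated convergence give $J(K*f)=S$. This is excluded. By (\ref{tight}), there are therefore a number $\lambda_0$ and, along a subsequence, points $t_j\in D_{\lambda_0}(u_j)$ with $u_j^\star(t_j)\ra\infty$. Then $t_j\ra\infty$, and (\ref{twolevel}) forces $\vartheta=1$.

Fix $t\geq0$, and apply (\ref{ab}) to the pair $t,t_j$ with $\lambda=\max\{\lambda_0,t\}$. Since $u_j^\star(t)$ is bounded and $u_j^\star(t_j)\ra\infty$, we get $u_j^\star(t)\ra0$. Thus $u_j\ra0$ in $w$-measure. By (\ref{tail}), the contribution of $\{|u_j|\leq M_0\}$ to $J(u_j)$ tends to zero.

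Now fix a large $\lambda\geq\lambda_0$. By (\ref{tight}), we have $|u_j^\star(t)^q-t_j|\leq L$ on $D_\lambda(u_j)$, where $L=C\lambda^p$. Put
$$E_j=\left\{x\in B_r:\big||u_j(x)|^q-t_j\big|\leq L\right\},\qquad I_j=\int_{E_j}e^{|u_j|^q}w\,dx.$$
The restriction to $B_r$ loses nothing in the limit. Indeed, Lemma 3.1 for Lebesgue measure gives
$$\big|\{|u_j|^q\geq t_j-L\}\big|\leq Ce^{-n(t_j-L)/(n-\beta)}$$
for large $j$, and this is $o(e^{-t_j})$ because $\beta>0$. Hence (\ref{tight}) implies, for large $j$,
\be\label{Ij}
I_j\geq S-Ce^{-\lambda/2}\geq S/2.
\ee

Let $\mu_j=\rho_jw\,dx$, where $\rho_j=I_j^{-1}e^{|u_j|^q}\mathbf 1_{E_j}$. On $E_j$, the function $|u_j|$ differs from $t_j^{1/q}$ by $O(Lt_j^{-1/p})$. Taylor's formula for $s\mapsto s^q$ about the mean of $|u_j|$ therefore gives
$$\int|u_j|^qd\mu_j=\left(\int|u_j|\,d\mu_j\right)^q+O(L^2/t_j)\leq\big\||K|*\mu_j\big\|_q^q+o(1).$$
By Lemma 3.3,
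\be\label{up}
\log I_j=\int|u_j|^qd\mu_j-\Ent(\mu_j)\leq\mathcal L(\mu_j^\circ)+Cr^{\delta/2}+o(1).
\ee
The measure $\mu_j^\circ$ is supported in a centered ball of $w$-measure $w(E_j)\leq I_je^{L-t_j}$. Dilate that ball onto $B_r$, and let $\mu=\rho w\,dx$ be the image of $\mu_j^\circ$. Then
$$\sup\rho\leq\f{w(E_j)}{w(B_r)}\sup\rho_j\leq\f{e^{2L}}{w(B_r)},$$
so $\Ent(\mu)\leq C\lambda^p$. By Lemma 3.3,
$$\mathcal L(\mu_j^\circ)=\|K*\mu\|_q^q-\Ent(\mu)+O(r^{\delta/2}).$$
Taking $j$ large in (\ref{Ij}) and (\ref{up}), we obtain (\ref{good}). $\hfill\Box$

\subsection{Proofs of Theorem 1.3 and Theorem 1.1}

\noindent{\it Proof of Theorem 1.3.} We already know that $S<\infty$. Suppose that $S$ is not attained, and take $\mu$ and $r=e^{-\lambda}$ from Lemma 3.4. Put
$$F=K*\mu,\qquad u=\|F\|_q^{1-q}\,K*(|F|^{q-2}F).$$
Then $u\in\mathcal B$. Since $K$ is even, $\int u\,d\mu=\|F\|_q$. Two applications of Jensen's inequality give
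\be\label{jensen}
\log\int_{B_r}e^{|u|^q}w\,dx\geq\int|u|^qd\mu-\Ent(\mu)\geq\|F\|_q^q-\Ent(\mu).
\ee
By (\ref{loc}) and (\ref{good}), it follows that $\|F\|_q^q\leq C\lambda^p$. Also $e^s-\Phi(s)\leq Ce^{s/2}$ for $s\geq0$, so (\ref{loc}) and the Cauchy-Schwarz inequality give
$$\int_{B_r}\left(e^{|u|^q}-\Phi(|u|^q)\right)w\,dx\leq Cw(B_r)^{1/2}.$$
Combining this with (\ref{good}) and (\ref{jensen}), we find
\be\label{inner}
\int_{B_r}\Phi(|u|^q)w\,dx\geq S-Ce^{-c\lambda}.
\ee

We now show that the region outside $B_r$ contributes more than this error. As $\lambda\ra\infty$, we have $F\ra K$ in $L^s(B_1)$ for $1\leq s<q$, and in $L^q(\R^n\setminus B_1)$. Hence $|F|^{q-2}F\ra|K|^{q-2}K$ in $L^1(B_1)$ and in $L^p(\R^n\setminus B_1)$. Since $K\in L^1$,
$$\|F\|_q^{q-1}u\ra W:=K*(|K|^{q-2}K)\qquad\text{in }L^1_{\rm loc}(\R^n).$$
Choose $\varrho>0$ such that $K>0$ on $B_{2\varrho}$. In the integral defining $W(x)$, the part over $|y|>\varrho$ stays bounded as $x\ra0$, by H\"older's inequality. The part over $B_\varrho$ tends to $+\infty$ by Fatou's lemma, because $K\notin L^q(B_\varrho)$. So $W\geq1$ on some closed ball $B$ which does not contain the origin.

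For large $\lambda$, the balls $B$ and $B_r$ are disjoint, and
$$\int_B|u|\,dx\geq c\|F\|_q^{1-q}\geq c\lambda^{-1}.$$
Since $\Phi(s)\geq s^{j_0}/j_0!$, we obtain $\int_B\Phi(|u|^q)w\,dx\geq c\lambda^{-j_0q}$. Together with (\ref{inner}), this yields
$$J(u)\geq S-Ce^{-c\lambda}+c\lambda^{-j_0q}>S$$
for large $\lambda$, a contradiction. $\hfill\Box$\\

\noindent{\it Proof of Theorem 1.1.} $(i)$ Let $u\neq0$ satisfy the constraint in (\ref{S}). Then $0<\sigma\|u\|_2^2\leq1-\|\Delta u\|_2^2$. By convexity of the exponential and Theorem 1.2,
$$\int_{\R^4}(e^{\alpha u^2}-1)dx\leq\f\alpha{32\pi^2}\int_{\R^4}(e^{32\pi^2u^2}-1)dx<\f{\alpha\|u\|_2^2}{1-\|\Delta u\|_2^2}\leq\f\alpha\sigma.$$
Conversely, fix $u\neq0$, and let $u_\varepsilon$ be the multiple of $u(\varepsilon x)$ for which the constraint is an equality. Then $\|u_\varepsilon\|_2^2\ra1/\sigma$ as $\varepsilon\ra0$, and $e^{\alpha u_\varepsilon^2}-1\geq\alpha u_\varepsilon^2$. Hence $S(\alpha,0)=\alpha/\sigma$, and this value is not attained.

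$(ii)$ Let $K$ be the kernel of $(\Delta^2-\tau\Delta+\sigma)^{-1/2}$. The admissible functions in (\ref{S}) are exactly those of the form $K*f$ with $\|f\|_2\leq1$. The symbol of this operator differs from that of $(1-\Delta)^{-1}$ by a smooth symbol of order $-4$. The kernel of the difference is $O(1+|\log|x||)$ near the origin, with gradient $O(|x|^{-1})$, and both decay rapidly at infinity. So $(K_1)$ and $(K_2)$ hold with $n=4$, $\gamma=2$ and $A=1/(4\pi^2)$. In this case $\Phi(s)=e^s-1$ and $(4-\beta)/(\omega_3A^2)=32\pi^2(1-\beta/4)$. Theorem 1.3 now gives the result. $\hfill\Box$\\

We remark that the same proof works in $\R^{2m}$ for every $m\geq2$. The constraint is then $\langle P(-\Delta)u,u\rangle\leq1$, where $P$ is a monic polynomial of degree $m$ with nonnegative coefficients and $P(0)=\sigma>0$. For $0\leq\beta<2m$ and $0<\alpha\leq\alpha_{2m}(1-\beta/(2m))$, the supremum is attained if and only if $\beta>0$, and it equals $\alpha/\sigma$ when $\beta=0$.

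\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988) 385-398.

\bibitem{Beckner1} W. Beckner, Inequalities in Fourier analysis, Ann. of Math. 102 (1975) 159-182.

\bibitem{Beckner2} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993) 213-242.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, A general rearrangement inequality for multiple integrals, J. Funct. Anal. 17 (1974) 227-237.

\bibitem{CL} E. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992) 90-104.

\bibitem{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, Bull. Sci. Math. 110 (1986) 113-127.

\bibitem{CLZhang} L. Chen, G. Lu, C. Zhang, Sharp weighted Trudinger-Moser-Adams inequalities on the whole space and the existence of their extremals, Calc. Var. Partial Differential Equations 58 (2019) 132.

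\bibitem{CLZ} L. Chen, G. Lu, M. Zhu, Existence and nonexistence of extremals for critical Adams inequalities in $\R^4$ and Trudinger-Moser inequalities in $\R^2$, Adv. Math. 368 (2020) 107143.

\bibitem{CLZ2} L. Chen, G. Lu, M. Zhu, Existence and non-existence of extremals for critical Adams inequality in any even dimension, J. Geom. Anal. 32 (2022).

\bibitem{DM} A. DelaTorre, G. Mancini, Improved Adams-type inequalities and their extremals in dimension $2m$, Commun. Contemp. Math. 23 (2021).

\bibitem{Ish} M. Ishiwata, Existence and nonexistence of maximizers for variational problems associated with Trudinger-Moser type inequalities in $\R^N$, Math. Ann. 351 (2011) 781-804.

\bibitem{LL1} N. Lam, G. Lu, Sharp singular Adams inequalities in high order Sobolev spaces, Methods Appl. Anal. 19 (2012) 243-266.

\bibitem{LL2} N. Lam, G. Lu, A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument, J. Differential Equations 255 (2013) 298-325.

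\bibitem{LLZ} N. Lam, G. Lu, L. Zhang, Equivalence of critical and subcritical sharp Trudinger-Moser-Adams inequalities, Rev. Mat. Iberoam. 33 (2017) 1219-1246.

\bibitem{LS} E. Lenzmann, J. Sok, A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order, arXiv:1805.06294.

\bibitem{LiSun} J. Li, W. Sun, A dual variational principle for the Moser-Trudinger inequality: existence, uniqueness and stability of extremals, arXiv:2610.25375.

\bibitem{LiY} X. Li, Y. Yang, Extremal functions for singular Trudinger-Moser inequalities in the entire Euclidean space, J. Differential Equations 264 (2018) 4901-4943.

\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983) 349-374.

\bibitem{LY} G. Lu, Y. Yang, Adams' inequalities for bi-Laplacian and extremal functions in dimension four, Adv. Math. 220 (2009) 1135-1170.

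\bibitem{MOR} A. C. Macedo, J. F. de Oliveira, F. S. Rocha, Adams-Trudinger-Moser inequalities of Adimurthi-Druet type regulated by the vanishing phenomenon and its extremals, arXiv:2505.24297.

\bibitem{MS} N. Masmoudi, F. Sani, Adams' inequality with the exact growth condition in $\R^4$, Comm. Pure Appl. Math. 67 (2014) 1307-1335.

\bibitem{Moser} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971) 1077-1092.

\bibitem{Ruf} B. Ruf, A sharp Trudinger-Moser type inequality for unbounded domains in $\R^2$, J. Funct. Anal. 219 (2005) 340-367.

\bibitem{RS} B. Ruf, F. Sani, Sharp Adams-type inequalities in $\R^n$, Trans. Amer. Math. Soc. 365 (2013) 645-670.

\bibitem{Sat} T. Satomi, An inequality for the convolutions on unimodular locally compact groups and the optimal constant of Young's inequality, arXiv:2204.00742.

\bibitem{Trudinger} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967) 473-483.

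\bibitem{WZ} X. Wang, M. Zhu, Improved singular Adams-type inequalities and the existence of extremals in dimension four, arXiv:2611.28866.

\bibitem{Yang} Y. Yang, Adams type inequalities and related elliptic partial differential equations in dimension four, arXiv:1105.1528.

\end{thebibliography}

\end{document}
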